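\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ul}[1]{\llbracket #1\rrbracket}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{C}^{\mathrm{sym}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pt}{\mathsf{t}}
\newcommand{\dg}{\operatorname{dg}}

\begin{document}

\title{The Partitions Needed in Tur\'an Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raymond, Singh and Thomas proved that a flag algebra sum of squares with types of size at most $k$ lies in the Gatermann--Parrilo semidefinite program restricted to the partitions of $n$ with first part at least $n-k$. We study which of these partitions the Tur\'an problem of a graph $A$ needs. If $A$ has degeneracy $D$, then the two-row partitions $(n-j,j)$ with $j\le 2D$ certify the Tur\'an density to any accuracy. In contrast, for $D\ge 8$, all the partitions with first part at least $n-D/8$ together certify no bound below $1$, in any degree. We find the exact threshold for $K_{s,t}$ with $t\ge s^4$, for almost all $s$-regular graphs, and for the triangle. In particular, the value of $k$ in the theorem of Raymond, Singh and Thomas is optimal for every $k\ge2$.
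\end{abstract}

\maketitle

\section{Introduction}

The \emph{Tur\'an density} $\pi(A)$ of a graph $A$ is the limit of the largest edge density of an $n$-vertex graph with no copy of $A$. By the theorem of Erd\H{o}s and Stone \cite{ES}, it equals $1-1/(\chi(A)-1)$. Razborov's flag algebras \cite{Raz} prove bounds of this kind by sums of squares (sos), and the graph case is a natural place to measure what such proofs require.

Raymond, Singh and Thomas \cite{RST} placed these proofs inside the symmetry-reduced semidefinite program (SDP) of Gatermann and Parrilo \cite{GP}, whose blocks are indexed by the partitions of $n$. Their main theorem says that a flag sos with types of size at most $k$ uses only the blocks in
\[
\Lambda_k:=\{\lambda\vdash n:\lambda\ge_{\rm lex}(n-k,1^k)\}=\{\lambda\vdash n:\lambda_1\ge n-k\}.
\]
With Saunderson \cite{RSST} they proved a converse: symmetric sos of bounded degree can be written with flags. Both results translate a proof that is already given. They do not say which $k$ a Tur\'an problem needs, or whether all of $\Lambda_k$ is needed. The size of $\Lambda_k$ grows faster than any polynomial in $k$.

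Several limits of the method are known. Every valid density inequality is a limit of sos if the number of labels is unbounded \cite{LS}. Some valid inequalities are not exactly sos \cite{HN}, including very simple ones \cite{BRST1,BRST2}. The closest lower bound to ours is due to Potechin \cite{Pot}. He used Tur\'an graphs with a non-integer number of parts to show that minimizing the triangle density at a given edge density needs large degree. Similarly, the chromatic polynomial at a non-integer point has positive semidefinite (psd) connection matrices only for boundedly many labels \cite{FLS}. We know of no earlier result showing that $\Lambda_k$, for a given large $k$ and with unrestricted degree, fails to determine the Tur\'an density of a graph.

\subsection{Our results in detail and the organization of the paper}
Sections~\ref{sec:labeled} and~\ref{sec:restricted} define the best asymptotic bound $\pi_\Lambda(A)$ that the SDP restricted to $\Lambda$ can certify in any fixed degree. Our main result, Theorem~\ref{thm:main}, has two parts.

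The first part shortens the list of partitions. The $k+1$ two-row partitions
\[
\Theta_k:=\{(n-j,j):0\le j\le k\}\subseteq\Lambda_k
\]
already give $\pi_{\Theta_k}(A)=\pi(A)$ once $k$ is at least twice the degeneracy of $A$. The number of vertices of $A$ plays no role.

The second part shows that little more can be removed. If $A$ has a $(k+1)$-connected subgraph that is either $(2k-2)$-connected or has a large complete bipartite minor, then $\pi_{\Lambda_k}(A)=1$.

Together the two parts determine the least sufficient $k$ within an absolute constant factor for every graph (Corollary~\ref{cor:deg}). For $K_{s,t}$ with $t\ge s^4$ and for almost all $s$-regular graphs they determine it exactly (Corollary~\ref{cor:exact}). For these graphs all of $\Lambda_{s-1}$ proves nothing, and adding the single partition $(n-s,s)$ yields the Tur\'an density.

Section~\ref{sec:cliques} treats complete graphs. There we show that Mantel's theorem needs a partition outside $\Lambda_2$, and that $(k+1)$-connectivity alone is not enough for our lower bound. Section~\ref{sec:conclusion} states what remains open.

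\section{Sums of Squares from Labeled Graphs}\label{sec:labeled}

Graphs are finite and simple. The forbidden graph $A$ has at least one edge and no isolated vertices. A graph is \emph{$A$-free} if it has no subgraph, induced or not, isomorphic to $A$. For a vertex set $D$, we write $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$.

We use the gluing algebra of \cite{FLS,LS}. A \emph{$j$-labeled graph} $F$ has $j$ distinct vertices labeled $1,\dots,j$. Its set of unlabeled vertices is $F^\circ$, and isolated unlabeled vertices are ignored. The product $F_1F_2$ is obtained from the disjoint union by identifying equal labels and merging parallel edges. Thus $F^2$ consists of $F$ and a \emph{mirror copy} of $F$, glued along the labeled vertices.

Real linear combinations of $j$-labeled graphs form a commutative algebra $\cA_j$, whose identity $1$ is the edgeless graph. By inclusion--exclusion, it contains the flags with types of size $j$. An element is \emph{symmetric} if it is fixed by all permutations of the $j$ labels. The linear map $\ul{\cdot}:\cA_j\to\cA_0$ forgets the labels. We omit it inside graph parameters.

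Let $\cC_k\subseteq\cA_0$ be the cone of all elements $\sum_i\ul{f_i^2}+g$, where each $f_i$ lies in some $\cA_j$ with $j\le k$, and $g$ is a linear combination of graphs containing $A$. Let $\cS_k$ be the subcone in which every $f_i$ is symmetric. As in \cite{RST}, the nonnegativity of an induced density is not an axiom. It is a square whose type is the whole graph.

Now let $\RR[\mathbf x]=\RR[\mathsf x_{uv}:1\le u<v\le n]$, with $\fS_n$ permuting the indices. The vanishing ideal $\mathscr I_n^A$ of the $A$-free graphs is generated by the $\mathsf x_{uv}^2-\mathsf x_{uv}$ and the monomials of the copies of $A$. For a $j$-labeled graph $F$, let $\pt_F$ be the average of $\prod_{uv\in E(F)}\mathsf x_{\alpha(u)\alpha(v)}$ over the injections $\alpha:V(F)\to[n]$ that send the vertex labeled $i$ to $i$. Extend $\pt$ linearly. The edge density is $\pt_{K_2}$.

Two such random injections overlap outside $[j]$ with probability $O(1/n)$. Hence, modulo the $\mathsf x_{uv}^2-\mathsf x_{uv}$,
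\begin{equation}\label{eq:product}
\frac1{n!}\sum_{\mathfrak s\in\fS_n}\mathfrak s(\pt_{F_1}\pt_{F_2})\equiv\pt_{\ul{F_1F_2}}+\sum_H O(1/n)\,\pt_H,
\end{equation}
where $H$ ranges over the graphs with at most $|E(F_1)|+|E(F_2)|$ edges.

\section{Sums of Squares Restricted to a Set of Partitions}\label{sec:restricted}

Let $\RR[\mathbf x]_{\le d}=\bigoplus_{\lambda\vdash n}V_\lambda$ be the isotypic decomposition.

\begin{definition}\label{def:cert}
Let $\Lambda$ be $\Lambda_k$ or $\Theta_k$. We say that $\Lambda$ \emph{certifies $\beta$ in degree $d$} if for all large $n$ there are $\mathsf f_i\in\bigoplus_{\lambda\in\Lambda}V_\lambda$ with
\begin{equation}\label{eq:cert}
\beta-\pt_{K_2}+\mathsf{err}_n\equiv\sum_i\mathsf f_i^2\mod\mathscr I_n^A .
\end{equation}
Here $\mathsf{err}_n$ is a linear combination of the $\pt_H$ with $|E(H)|\le 2d$ whose coefficients tend to $0$. Let $\pi_\Lambda(A)$ be the infimum of $1$ and all bounds that $\Lambda$ certifies in some degree.
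\end{definition}

Clearly $\pi(A)\le\pi_\Lambda(A)\le1$. By \cite[Section 4.3]{RST}, finding \eqref{eq:cert} is the same as solving the Gatermann--Parrilo SDP restricted to $\Lambda$. The flag certificates of \cite{RST} also carry an error term. Our lower bounds apply in particular to certificates without one.

We need two cases of Young's rule \cite{Sag}. Let $n\ge 2j$, and let $\fS_{n-j}$ be the subgroup fixing $1,\dots,j$. The Specht module $S^\lambda$ has a nonzero vector fixed by $\fS_{n-j}$ exactly when $\lambda\in\Lambda_j$. It has one fixed by $\fS_j\times\fS_{n-j}$ exactly when $\lambda\in\Theta_j$. The next two lemmas are forms of the correspondence in \cite{RST,RSST}.

\begin{lemma}\label{lem:primal}
If $\beta-K_2\in\cC_k$, then $\Lambda_k$ certifies $\beta$. If $\beta-K_2\in\cS_k$, then $\Theta_k$ certifies $\beta$.
\end{lemma}

\begin{proof}
For $f\in\cA_j$, the polynomial $\pt_f$ is fixed by $\fS_{n-j}$, and by $\fS_j\times\fS_{n-j}$ if $f$ is symmetric. The same holds for its isotypic components. So every $\mathfrak s\pt_f$ lies in the isotypics indexed by $\Lambda_j$, respectively $\Theta_j$. By \eqref{eq:product}, $\pt_{\ul{f^2}}$ equals $\frac1{n!}\sum_{\mathfrak s}(\mathfrak s\pt_f)^2$ up to an allowed error. Finally, $\pt_H\in\mathscr I_n^A$ whenever $H$ contains $A$.
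\end{proof}

\begin{lemma}\label{lem:dual}
Let $B$ be a subgraph of $A$ without isolated vertices, and let $L:\cA_0\to\RR$ be linear and zero on all graphs containing $B$. Suppose that the matrix $(L(F_1F_2))$, indexed by the $B$-free $k$-labeled graphs with at most $d$ edges, is positive definite. If $\Lambda_k$ certifies $\beta$ in degree $d$, then $\beta L(1)\ge L(K_2)$.
\end{lemma}

\begin{proof}
Let $\tilde E$ be the linear functional on $\RR[\mathbf x]$ that sends a monomial to $L(H)$, where $H$ is the graph formed by its variables. It is $\fS_n$-invariant, it vanishes on $\mathscr I_n^A$, and $\tilde E(\pt_H)=L(H)$.

Let $\mathsf f\in\RR[\mathbf x]_{\le d}$ be fixed by $\fS_{n-k}$. Modulo the $\mathsf x_{uv}^2-\mathsf x_{uv}$, it is a combination of the $\pt_F$ with $F$ $k$-labeled and $|E(F)|\le d$. If $F$ contains $B$, then $\tilde E$ kills all multiples of $\pt_F$. For the other $F$, the matrix $(\tilde E(\pt_{F_1}\pt_{F_2}))$ tends to $(L(F_1F_2))$ by \eqref{eq:product}. So for large $n$ we have $\tilde E(\mathsf f^2)\ge0$ for all such $\mathsf f$.

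By Schur's lemma, distinct isotypics are orthogonal for the form $\tilde E(\mathsf f\mathsf g)$. On $V_\lambda\cong S^\lambda\otimes\RR^{m_\lambda}$, the form is the tensor product of an invariant inner product and a symmetric matrix $Q_\lambda$. If $\lambda\in\Lambda_k$, then $S^\lambda$ has a nonzero $\fS_{n-k}$-fixed vector, so $Q_\lambda$ is psd. Now apply $\tilde E$ to \eqref{eq:cert} and let $n\to\infty$.
\end{proof}

\section{Main Results}\label{sec:main}

Choose a proper coloring of $A$ with $\chi(A)$ colors and an ordering of its vertices. The \emph{load} of a vertex is the number of its earlier neighbors plus the number of colors on its later neighbors. Let $w(A)$ be the minimum of the largest load, taken over all colorings and orderings.

The degeneracy $\dg(A)$ is the largest minimum degree of a subgraph of $A$. Some ordering gives each vertex at most $\dg(A)$ earlier neighbors. Therefore, with $\Delta(A)$ the maximum degree,
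\begin{equation}\label{eq:w}
w(A)\le\Delta(A),\qquad w(A)\le\dg(A)+\chi(A)-1,\qquad\chi(A)\le\dg(A)+1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] If $k\ge\max\{w(A),\chi(A)\}$, then $\pi_{\Theta_k}(A)=\pi(A)$.
\item[(b)] Suppose that $A$ has a $(k+1)$-connected subgraph $B$ that either is $(2k-2)$-connected or has a $K_{k+1,(k+1)^4}$ minor. Then $\pi_{\Lambda_k}(A)=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:deg}
For every $A$, we have $\pi_{\Theta_k}(A)=\pi(A)$ if $k\ge2\dg(A)$, and $\pi_{\Lambda_k}(A)=1$ if $1\le k\le\dg(A)/8$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:w}. For the second, use Mader's theorem \cite[Theorem 1.4.3]{Die} that a graph of average degree at least $4q$ has a $(q+1)$-connected subgraph, with $q=2k$.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $s\ge2$. Then $\pi_{\Lambda_{s-1}}(A)=1$ and $\pi_{\Theta_s}(A)=\pi(A)$ in each of the following cases.
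\begin{enumerate}
\item $A$ is complete multipartite with at most $s$ parts, one part has at least $s^4$ vertices, and the others have $s$ vertices in total. This includes $K_{s,t}$ for $t\ge s^4$.
\item $A$ is $s$-regular and $s$-connected, and has a $K_{s,s^4}$ minor. For fixed $s\ge3$, this includes almost all $s$-regular graphs.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $A$ contains the $s$-connected graph $K_{s,s^4}$, and placing the large part last gives $w(A)\le s$. In (2), $w(A)\le s$ by \eqref{eq:w}, and $\chi(A)\le s$ by Brooks' theorem. For fixed $s\ge3$, with probability tending to $1$, a random $s$-regular graph is $s$-connected \cite[Section 7.6]{Bol} and has a clique minor whose order is proportional to the square root of its own \cite{FKO}.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}.

\subsection{Two-row partitions suffice}
Call $a\in\cA_0$ \emph{null} if $\varepsilon\pm a\in\cS_k$ for every $\varepsilon>0$. The null elements form a linear subspace that includes all graphs containing $A$. We reduce $A$ to a clique one vertex at a time, by a version of the familiar Cauchy--Schwarz argument for blow-ups.

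\begin{example}
The $4$-cycle is the square of a two-edge path with both ends labeled. That path is the square of an edge with one end labeled. So if $C_4$ has density zero, then so does the path, and so does the edge.
\end{example}

The following lemma makes such steps with symmetric squares only.

\begin{lemma}\label{lem:root}
Let $F$ be $j$-labeled with $j\le k$. If every graph containing $\ul{F^2}$ is null, then $\ul F$ is null.
\end{lemma}

\begin{proof}
Let $f$ be the average of the $j!$ relabelings of $F$, and let $r>j!$ be even. Every term in the expansion of $f^r$ has a repeated factor, so it contains $\ul{F^2}$. Hence $\ul{f^r}$ is null.

Given $\varepsilon>0$, choose $c$ so that $\varepsilon\pm z+cz^r$ are nonnegative on $\RR$. They are then sos in $\RR[z]$. Substituting the symmetric element $f$ for $z$ gives $\varepsilon\pm\ul F+c\ul{f^r}\in\cS_k$. Adding $\varepsilon-c\ul{f^r}\in\cS_k$ finishes the proof.
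\end{proof}

\begin{proposition}\label{prop:fold}
If $k\ge w(A)$, then $K_{\chi(A)}$ is null.
\end{proposition}

\begin{proof}
Fix a coloring and an ordering $v_1,\dots,v_m$ that attain $w(A)$. Define $A_i$ from $A[v_1,\dots,v_i]$ by adding a clique with one new vertex $h_a$ for each color $a$. Join $v_j$ to $h_a$ if $v_j$ has a neighbor of color $a$ among $v_{i+1},\dots,v_m$. Then $A_m\supseteq A$ and $A_0=K_{\chi(A)}$. We show by downward induction on $i$ that all graphs containing $A_i$ are null.

Suppose this holds for $i$, and let $H\supseteq A_{i-1}$. Let $a$ be the color of $v_i$, and let $S$ be its neighborhood in $A_i$. Then $|S|\le w(A)$ and $h_a\notin S$, and $h_a$ is adjacent in $A_{i-1}$ to all of $S$. Label $S$ in $H$ to obtain $F$. The first copy of $F$ in $F^2$ contains $A_i-v_i$, and the mirror image of $h_a$ can serve as $v_i$. So $F^2\supseteq A_i$, and $H$ is null by Lemma~\ref{lem:root}.
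\end{proof}

It remains to prove Tur\'an's theorem with symmetric squares. We use a linearized form of the argument of Moon and Moser \cite{MM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $r=\chi(A)-1$, $a_j=1-j/r$ and $g_j=K_{j+1}-a_jK_j$. Fix $1\le j\le r-1$, and let $K_{j+2}^-$ be $K_{j+2}$ minus an edge. With $j$ vertices of each clique labeled, $K_{j+1}-a_jK_j$ is symmetric. Squaring it gives
\begin{equation}\label{eq:mm1}
K_{j+2}^--2a_jK_{j+1}+a_j^2K_j\in\cS_k .
\end{equation}

Next, the fully labeled graphs on $[j+2]$ span the algebra of real functions on $\{0,1\}^{\binom{j+2}2}$. Let $T=[j+1]$. Let $x_T$ indicate that $T$ is a clique, and let $y_U$ indicate that $j+2$ is adjacent to all of $U$. The function $x_T(1+jy_T-\sum_{v\in T}y_{T-v})$ is nonnegative. So its average over all relabelings has a symmetric square root. Since $j+2\le\chi(A)\le k$, we get
\begin{equation}\label{eq:mm2}
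K_{j+1}+jK_{j+2}-(j+1)K_{j+2}^-\in\cS_k .
\end{equation}

Add $j+1$ times \eqref{eq:mm1} to \eqref{eq:mm2}. As $1+ja_{j+1}=(j+1)a_j$, the result is $jg_{j+1}-(j+1)a_jg_j\in\cS_k$. Each $a_j$ here is positive, so $cg_r-g_1\in\cS_k$ for some $c>0$. Now $g_r=K_{\chi(A)}$ is null by Proposition~\ref{prop:fold}, and $g_1=K_2-\pi(A)$. Thus $\pi(A)+\varepsilon-K_2\in\cS_k$ for every $\varepsilon>0$, and Lemma~\ref{lem:primal} applies.
\end{proof}

\subsection{A criterion for the trivial bound}
We reduce part (b) to finding a graph parameter that satisfies the logarithmic form of the Cauchy--Schwarz inequality. The use of such convexity to isolate squares goes back to \cite{BRST1,BRST2}. Here it is required for $k$ labels only.

\begin{proposition}\label{prop:criterion}
Let $B\subseteq A$ be $(k+1)$-connected, or complete on at least three vertices. Suppose that for every $d$ there is a graph parameter $\omega\ge0$, unaffected by isolated vertices, such that
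\begin{enumerate}
\item[(i)] $\omega(1)=\omega(K_2)=0$;
\item[(ii)] $\omega(H)>0$ whenever $H$ contains $B$;
\item[(iii)] $2\omega(F_1F_2)\le\omega(F_1^2)+\omega(F_2^2)$ for all $k$-labeled $F_1,F_2$ with at most $d$ edges each.
\end{enumerate}
Then $\pi_{\Lambda_k}(A)=1$.
\end{proposition}

\begin{proof}
List all finite nonempty graphs as $G_1,G_2,\dots$. Let $\mu(H)=\sum_i2^{-i}t(H,G_i)>0$, where $t$ is the homomorphism density. We claim that
\begin{equation}\label{eq:strict}
\mu(F_1F_2)^2<\mu(F_1^2)\mu(F_2^2)
\end{equation}
for non-isomorphic $k$-labeled graphs $F_1,F_2$.

The weak inequality is Cauchy--Schwarz for the densities $t_\psi(F_i,G)$ of homomorphisms that extend $\psi:[k]\to V(G)$. Equality would make these two functions of $(G,\psi)$ proportional. Large complete graphs show that they would then be equal. Pad $F_1$ and $F_2$ with isolated vertices to the same order, so that their homomorphism counts agree. By M\"obius inversion over the subgraphs of $G$, so do the counts of homomorphisms that are onto both vertices and edges. Taking $G=F_1$ gives a label-preserving isomorphism $F_2\to F_1$. This proves \eqref{eq:strict}.

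Fix $d$ and $\varepsilon>0$. For parameters $p,\tau\ge1$, define $L(H)=0$ if $H$ contains $B$, and otherwise
\[
L(H)=\mathbf 1_{\omega(H)=0}+\varepsilon\,\tau^{\omega(H)}\mu(H)^p .
\]
Index matrices by the finitely many $B$-free $k$-labeled graphs $F$ with at most $d$ edges. A copy of $B$ in $F^2$ cannot meet both $F^\circ$ and its mirror image, so $F^2$ is also $B$-free. Let $v$ be the indicator vector of those $F$ with $\omega(F^2)=0$. We can write
\[
(L(F_1F_2))=vv^\top+R+\varepsilon M,
\]
where $\varepsilon M$ collects the second terms of $L$. The matrix $R$ has entries in $\{0,1\}$. By (ii) and (iii), it vanishes at $(F_1,F_2)$ when $\omega(F_1^2)=\omega(F_2^2)=0$.

The diagonal entries of $M$ are $M_{FF}=\tau^{\omega(F^2)}\mu(F^2)^p$. Let $P$ be the diagonal matrix with entries $M_{FF}^{-1/2}$. By (iii) and \eqref{eq:strict}, the off-diagonal entries of $PMP$ lie in $[0,\rho^p]$ for some $\rho<1$ independent of $p$ and $\tau$. Fix $p$ so large that $PMP\succeq\frac12I$ for all $\tau\ge1$. As $\tau\to\infty$, we have $PRP\to0$. Hence $(L(F_1F_2))$ is positive definite for large $\tau$.

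Finally, $L(1)=1+\varepsilon$ and $L(K_2)\ge1$. By Lemma~\ref{lem:dual}, every bound certified in degree $d$ is at least $1/(1+\varepsilon)$. Since $d$ and $\varepsilon$ were arbitrary, the result follows.
\end{proof}

The main obstacle to (iii) is that an edge of $F_1F_2$ between labeled vertices may be missing from $F_1^2$. Each construction below lets the mirror copy stand in for such edges. Throughout, $S$ denotes the set of labeled vertices.

\subsection{Highly connected subgraphs}
Let $q=\max\{2k-2,k+1\}$ and let $B$ be $q$-connected. A \emph{brick} is a copy of $B$. A \emph{cut} is a partition $(X,Y,X')$ of the ambient vertex set with $|Y|<q$. It \emph{splits} a brick that meets both $X$ and $X'$. An edge \emph{crosses} if it joins $X$ to $X'$.

A family $\cQ$ of bricks is \emph{sound} if the following holds for every cut: each nonempty subfamily of split bricks has a crossing edge that lies in exactly one of its members. A single brick is sound, and so is every subfamily of a sound family. A graph $H$ \emph{carries} $\cQ$ if all bricks have their vertices in $V(H)$, and every edge lying in exactly one brick is an edge of $H$.

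\begin{proposition}\label{prop:bricks}
Let $\omega(H)$ be the largest size of a sound family carried by $H$. Then $\omega$ satisfies the hypotheses of Proposition~\ref{prop:criterion}.
\end{proposition}

\begin{proof}
Let $H$ carry a sound family $\cQ$. If a cut splits some brick, apply soundness to all the split bricks. The resulting crossing edge lies in no unsplit brick, so it is an edge of $H$. Taking $X=\{u\}$ and $Y=\emptyset$ shows that no vertex $u$ of a brick is isolated in $H$. So $\omega$ ignores isolated vertices, and (i) holds. Property (ii) is clear.

For (iii), let $H=F_1F_2$. No edge of $H$ crosses the cut $(F_1^\circ,S,F_2^\circ)$, so it splits no brick. Bricks have more than $k$ vertices, so $\cQ$ is the disjoint union of the families $\cQ_i$ of bricks inside $V(F_i)$. Let $\cQ_1'$ be the mirror image of $\cQ_1$. By symmetry, it suffices to show that $\cQ_1\cup\cQ_1'$ is sound and carried by $F_1^2$.

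An edge inside $S$ lies in an even number of these bricks. An edge that meets $F_1^\circ$ and lies in exactly one of them lies in exactly one brick of $\cQ$, so it is an edge of $F_1$. The mirror side is the same. Hence $F_1^2$ carries the family.

Suppose soundness fails for a cut $(X,Y,X')$ and a family $\cR\cup\cR'$ of split bricks, with $\cR\subseteq\cQ_1$ and $\cR'\subseteq\cQ_1'$. Both $\cR$ and $\cR'$ are nonempty, because $\cQ_1$ is sound. We claim that
\[
|Y\cap F_1^\circ|\ge q-k+1 .
\]
Assume not, and take $Q\in\cR$. It has at least $q+1$ vertices, so it has a vertex $u\in F_1^\circ\setminus Y$. It also has a vertex $u'$ on the side of the cut opposite to $u$. Move vertices of $S$ into $Y$ until at most one remains outside $Y$, and do not move $u'$. Then restrict to $V(F_1)$.

If anything was moved, the new middle part has at most $(q-k)+(k-1)$ vertices. So in either case we have a cut. It splits $Q$, and no edge inside $S$ crosses it. Apply soundness to the bricks of $\cR$ that it splits. We obtain a crossing edge that lies in exactly one brick of $\cR$. This edge also crosses the original cut. It is not inside $S$, so it lies in no brick of $\cR'$. This contradicts the choice of $\cR\cup\cR'$ and proves the claim.

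The same bound holds on the mirror side. Hence $|Y|\ge2(q-k+1)\ge q$, which is impossible for a cut.
\end{proof}

\subsection{Subgraphs with a large minor}
Let $s=k+1$. A \emph{model} in a graph $H$ is a family of disjoint connected vertex sets, called \emph{branch sets}. It consists of $s$ \emph{hubs} and $s^4$ \emph{spokes}, with an edge between every hub and every spoke.

A set $Y$ of at most $k$ vertices misses some hub and some spoke. So all branch sets that miss $Y$ lie in one component $\eta(Y)$ of $H-Y$. Following \cite{ST}, we call the map $\eta$ the \emph{haven} of the model.

Suppose that $D$ contains a branch set and that $Z=N(D)$ has at most $k$ vertices. The \emph{torso} at $D$ is $H[D\cup Z]$ with $Z$ made into a clique. Every branch set meets $D\cup Z$, since $\eta(Z)\subseteq D$. A connected set that meets $D\cup Z$ has a connected trace in the torso, and the traces of the branch sets form a model there.

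The next lemma is an analog of a result of Robertson and Seymour on clique minors \cite{RS}, and its proof follows their contraction argument.

\begin{lemma}\label{lem:rooted}
Let $Z$ be an independent set of at most $k$ vertices in a graph $J$. Fix a model in the graph obtained from $J$ by making $Z$ a clique. Assume that
\begin{equation}\label{eq:linked}
|N(D)|\ge|Z|\quad\text{for every }D\subseteq V(J)\setminus Z\text{ that contains a branch set.}
\end{equation}
Then $J$ has disjoint, connected, pairwise adjacent sets $R_z\ni z$, for $z\in Z$.
\end{lemma}

\begin{proof}
We use induction on $|V(J)|$, and may assume $Z\ne\emptyset$.

Suppose first that equality holds in \eqref{eq:linked} for some $D\ne V(J)\setminus Z$, and let $Z'=N(D)$. There are $|Z|$ disjoint $Z$--$Z'$ paths in $J-D$. Otherwise Menger's theorem gives a smaller separator $Y$, and the union of the components of $J-Y$ that meet $D$ violates \eqref{eq:linked}. Apply induction to $Z'$ in $J[D\cup Z']$, with the edges inside $Z'$ deleted and the model formed by the traces. Then extend the resulting sets along the paths.

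So assume that \eqref{eq:linked} is strict for all $D\neq V(J)\setminus Z$. Suppose that some $v\notin Z$ is not by itself a branch set. If $v$ lies in a branch set, let $u$ be a neighbor of $v$ in that set. Otherwise let $u$ be any neighbor of $v$; one exists by \eqref{eq:linked} for $V(J)\setminus(Z\cup\{v\})$ and strictness. Contract $uv$ into $u$ and delete any edges inside $Z$. The model survives. So does \eqref{eq:linked}: a set containing $u$ has the same neighbors as its preimage, and any other set satisfied the strict inequality and loses at most one neighbor. Induction again finishes the proof.

We are left with the case in which every vertex outside $Z$ is a branch set. Let $W$ be the set of spokes outside $Z$, so that $|W|\ge s^4-k>k^4$. There is a matching of $Z$ into $V(J)\setminus Z$. Indeed, if $Z_0\subseteq Z$ violated Hall's condition, then $V(J)\setminus(Z\cup N(Z_0))$ would violate \eqref{eq:linked}.

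Call a set of one or two vertices of $Z$ \emph{poor} if it has fewer than $k^2$ common neighbors in $W$. There are at most $k^2$ poor sets. So some $y\in W$ is not a common neighbor of any poor set. In each hub choose an \emph{anchor} adjacent to $y$. Hubs outside $Z$ are adjacent to all of $W$, so any two anchors have at least $k^2$ common neighbors in $W$.

If $h$ anchors lie in $Z$, then $k+1-h$ hubs lie outside $Z$. Each of the at most $k-h$ other vertices of $Z$ is matched to such a hub or to a vertex of $W$. In the second case, continue from that vertex to an unused hub outside $Z$. We now have disjoint paths, some of them trivial, from the vertices of $Z$ to distinct anchors. They use at most $k$ vertices of $W$. Since $k+\binom k2\le k^2$, we can choose for each pair of paths a different unused common neighbor of their anchors in $W$. Adding it to one of the two paths gives the sets $R_z$.
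\end{proof}

We would like $\omega$ to count havens, but distinct havens of $F_1F_2$ may merge in $F_1^2$. We therefore give them weights that increase under merging. A connected set $C$ is \emph{tied} to $\eta$ if $C\subseteq\eta(Y)$ for every set $Y$ of at most $k$ vertices that misses $C$. Let $\phi(\eta)$ be the largest number of disjoint sets tied to $\eta$. Branch sets are tied, so $\phi(\eta)>4k$.

Isolated vertices affect neither the number of havens nor $\phi$. Given $d$, choose an integer $b\ge1$ such that every graph with at most $2d$ edges has at most $b$ havens.

\begin{proposition}\label{prop:minor}
Let $\omega(H)=\sum_\eta b^{\phi(\eta)}$, summed over the distinct havens of models in $H$. If $B$ has a $K_{s,s^4}$ minor, then $\omega$ satisfies (i)--(iii) of Proposition~\ref{prop:criterion}.
\end{proposition}

\begin{proof}
Only (iii) needs proof. Let $H=F_1F_2$. For each haven $\eta$ of $H$, the set $\eta(S)$ lies in $F_1^\circ$ or in $F_2^\circ$. By symmetry, it suffices to show that
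\begin{equation}\label{eq:havens}
\omega(F_1^2)\ge2\sum_{\eta(S)\subseteq F_1^\circ}b^{\phi(\eta)} .
\end{equation}
Fix such an $\eta$ and a model that defines it. Choose a smallest set $Z$ with $D:=\eta(Z)\subseteq F_1^\circ$. Then $|Z|\le k$ and $Z=N(D)\subseteq V(F_1)$.

\emph{Step 1: the torso at $D$ is a minor of $F_1^2$.}
There are $|Z|$ disjoint $Z$--$S$ paths in $H-D$. Otherwise Menger's theorem gives a separator $Z'$ with $|Z'|<|Z|$, and then $\eta(Z')$ contains $D$ and misses $S$, against the choice of $Z$. These paths meet $S$ only in their last vertices, so they lie in $F_1$.

Let $J$ be $H[D\cup Z]$ without the edges inside $Z$. It is a subgraph of $F_1$. Give it the model formed by the traces. If $D_0\subseteq D$ contains a trace and $|N(D_0)|<|Z|$, then $\eta(N(D_0))\subseteq D_0$, again against the choice of $Z$. So Lemma~\ref{lem:rooted} gives sets $R_z$ in $J$.

Let $\tilde R_z$ be the union of the path from $z$ to $S$, the mirror image of that path, and the mirror image of $R_z$. The sets $\tilde R_z$ are disjoint, connected and pairwise adjacent in $F_1^2$, and they miss $D$.

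\emph{Step 2: lifting the haven.}
For $C\subseteq V(H)$ that meets $D\cup Z$, define its \emph{lift} as
\[
\tilde C=(C\cap D)\cup\bigcup_{z\in C\cap Z}\tilde R_z .
\]
By Step 1, disjoint sets have disjoint lifts, connected sets have connected lifts, and the model lifts to a model in $F_1^2$. Let $\tilde\eta$ be its haven. A branch set inside $D$ is its own lift, so $\tilde\eta(S)\subseteq F_1^\circ$.

Let $C$ be tied to $\eta$. Then it meets $D\cup Z$, and we claim that $\tilde C$ is tied to $\tilde\eta$. Let $\tilde Y$ be a set of at most $k$ vertices that misses $\tilde C$, and put
\[
Y=(\tilde Y\cap D)\cup\{z\in Z:\tilde R_z\cap\tilde Y\ne\emptyset\}.
\]
Then $|Y|\le k$ and $Y$ misses $C$, so $\eta(Y)$ contains $C$ and some branch set. The lift of $\eta(Y)$ is connected, misses $\tilde Y$, and contains $\tilde C$ and a lifted branch set. Hence $\tilde C\subseteq\tilde\eta(\tilde Y)$, as claimed. In particular, $\phi(\tilde\eta)\ge\phi(\eta)$.

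\emph{Step 3: merging.}
Suppose that $\eta_1\ne\eta_2$ lift to the same haven $\gamma$, with associated sets $Z_i$ and $D_i$. Choose $Y$ with $\eta_1(Y)\ne\eta_2(Y)$. From $\phi(\eta_i)$ disjoint sets tied to $\eta_i$, discard the at most $2k$ that meet $Y\cup Z_i$. The remaining sets lie in $\eta_i(Y)\cap D_i$. So they are their own lifts, and those for $i=1$ are disjoint from those for $i=2$. By Step 2,
\[
\phi(\gamma)\ge\phi(\eta_1)+\phi(\eta_2)-4k>\max\{\phi(\eta_1),\phi(\eta_2)\}.
\]
At most $b$ havens lift to any one $\gamma$. Thus $b^{\phi(\gamma)}\ge\sum_{\tilde\eta=\gamma}b^{\phi(\eta)}$, whether one haven lifts to $\gamma$ or several do. Each lifted haven $\gamma$ has $\gamma(S)\subseteq F_1^\circ$, so the mirror images are further havens with the same weights. This gives \eqref{eq:havens}.
\end{proof}

Theorem~\ref{thm:main}(b) now follows from Propositions~\ref{prop:criterion}, \ref{prop:bricks} and~\ref{prop:minor}.

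\section{The Theorems of Mantel and Tur\'an}\label{sec:cliques}

The certificate for Mantel's theorem in \cite{RST} has two summands. One is retrieved there from the partitions $(n)$ and $(n-1,1)$. The other is the induced density of a three-vertex graph. Our next result shows that no certificate can avoid the partitions outside $\Lambda_2$.

\begin{proposition}\label{prop:mantel}
We have $\pi_{\Lambda_2}(K_3)=1$ and $\pi_{\Theta_3}(K_3)=\frac12$.
\end{proposition}

\begin{proof}
The second claim is a case of Theorem~\ref{thm:main}(a). For the first, apply Proposition~\ref{prop:criterion} with $k=2$, $B=K_3$ and $\omega(H)=\sum_C(|V(C)|-2)$. Here $C$ ranges over the blocks of $H$, that is, its bridges and maximal $2$-connected subgraphs. Properties (i) and (ii) are clear.

Adding an edge either creates a bridge or merges blocks of orders $n_1,\dots,n_r$ into one of order $1+\sum(n_i-1)$. So it does not decrease $\omega$. Let $F^+$ be $F$ with the edge $12$ added. In $F_1^+F_2^+$, the two blocks containing $12$ merge and the others are unchanged. Hence
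\[
\omega(F_1F_2)\le\omega(F_1^+F_2^+)=\omega(F_1^+)+\omega(F_2^+).
\]
It remains to see that deleting $12$ from $(F^+)^2$ does not change $\omega$, for then $\omega(F^2)=2\omega(F^+)$. This is clear if $12$ is a bridge of $F^+$. Otherwise each copy supplies a $1$--$2$ path that replaces this edge in the other copy, so the block stays $2$-connected.
\end{proof}

For larger cliques, nontrivial bounds appear well before $k$ reaches the order of the clique.

\begin{proposition}\label{prop:cliques}
Let $m\ge3$. Then
\begin{enumerate}
\item $\pi_{\Lambda_k}(K_m)=1$ if $k\le(m+1)/2$;
\item $\pi_{\Lambda_k}(K_m)\le1-\binom m2^{-2}$ if $k>2m/3$;
\item $\pi_{\Theta_k}(K_m)=1-\frac1{m-1}$ if $k\ge m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (3) follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:mantel}. For (2), we may assume $k\le m$. Put $r=m-k$, so that $2r+1\le k$. We first show that
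\begin{equation}\label{eq:bounded}
1-\ul{F^2}\in\cC_k\quad\text{for every $k$-labeled graph $F$ on $m$ vertices.}
\end{equation}

Let $F_0$ be $F$ without the edges inside $S$. Then $\ul{F_0^2}-\ul{F^2}=\ul{(F_0-F)^2}\in\cC_k$, so it suffices to treat $F_0$. In $F_0^2$ the set $S$ is independent. Labeling the other $2r$ vertices instead gives $\ul{F_0^2}=\ul f$ with $f=g\sigma_1\cdots\sigma_k\in\cA_{2r}$. Here $g$ has no unlabeled vertices, and each $\sigma_i$ is a star with an unlabeled center and labeled leaves.

For such a star $\sigma$, let $x$ be the same star with its center labeled $2r+1$. For all $h\in\cA_{2r}$,
\[
\ul{h^2}-\ul{h^2\sigma^2}=\ul{h^2(1-x)^2}+\ul{h^2(x-\sigma)^2}\in\cC_k .
\]
Also $1-\ul{g^2}=\ul{(1-g)^2}$. Telescoping gives $1-\ul{f^2}\in\cC_k$. Adding $\ul{(1-f)^2}$ gives $2-2\ul f\in\cC_k$, which proves \eqref{eq:bounded}.

Now let $e_1,\dots,e_p$ be the edges of $K_m$, where $p=\binom m2$. Let $F_i$ consist of $e_1,\dots,e_{i-1}$, with $k$ vertices labeled, including both ends of $e_i$. Then $1-K_m=\sum_i\ul{(1-e_i)F_i}$. Therefore $\cC_k$ contains
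\[
\sum_{i=1}^p\Bigl(\ul{(p(1-e_i)-F_i)^2}+1-\ul{F_i^2}\Bigr)=p^3(1-K_2)-p+2pK_m .
\]
As $K_m$ is forbidden, $1-p^{-2}-K_2\in\cC_k$. Apply Lemma~\ref{lem:primal}.
\end{proof}

In particular, for $k\ge5$ the $(k+1)$-connected graph $K_{k+2}$ has $\pi_{\Lambda_k}(K_{k+2})<1$. So Theorem~\ref{thm:main}(b) is false without its extra hypothesis on $B$. The same proposition shows that the connectivity $2k-2$ cannot be lowered to $ck$ for any $c<3/2$.

\section{Conclusion}\label{sec:conclusion}

For the Tur\'an problem of a graph, the list $\Lambda_k$ of \cite{RST} can be replaced by two-row partitions, with $k$ at most twice the degeneracy. This value of $k$ is optimal up to a constant factor for every graph, even if all of $\Lambda_k$ and all degrees are allowed. For the graphs of Corollary~\ref{cor:exact} and for the triangle, we know the threshold exactly.

We have not found the exact threshold for every graph, and complete graphs are the main remaining case. The least $k$ that gives a nontrivial bound for $K_m$ lies between $\lfloor(m+1)/2\rfloor+1$ and $\lfloor2m/3\rfloor+1$. The least $k$ that gives Tur\'an's bound is at most $m$, and we do not know whether the two thresholds agree. It would also be interesting to carry Proposition~\ref{prop:criterion} over to hypergraphs, where it might rule out sets of partitions for Tur\'an densities that are still unknown.

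\begin{thebibliography}{99}

\bibitem{BRST1} G. Blekherman, A. Raymond, M. Singh and R. R. Thomas, \emph{Simple graph density inequalities with no sum of squares proofs}, Combinatorica 40 (2020); arXiv:1812.08820.

\bibitem{BRST2} G. Blekherman, A. Raymond, M. Singh and R. R. Thomas, \emph{Tropicalization of graph profiles}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2004.05207.

\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{Die} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{ES} P. Erd\H{o}s and A. H. Stone, \emph{On the structure of linear graphs}, Bull. Amer. Math. Soc. 52 (1946), 1087--1091.

\bibitem{FKO} N. Fountoulakis, D. K\"uhn and D. Osthus, \emph{Minors in random regular graphs}, Random Structures Algorithms 35 (2009), 444--463.

\bibitem{FLS} M. Freedman, L. Lov\'asz and A. Schrijver, \emph{Reflection positivity, rank connectivity, and homomorphism of graphs}, J. Amer. Math. Soc. 20 (2007), 37--51.

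\bibitem{GP} K. Gatermann and P. A. Parrilo, \emph{Symmetry groups, semidefinite programs, and sums of squares}, J. Pure Appl. Algebra 192 (2004), 95--128.

\bibitem{HN} H. Hatami and S. Norine, \emph{Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. 24 (2011), 547--565.

\bibitem{LS} L. Lov\'asz and B. Szegedy, \emph{Random graphons and a weak Positivstellensatz for graphs}, J. Graph Theory 70 (2012), 214--225.

\bibitem{MM} J. W. Moon and L. Moser, \emph{On a problem of Tur\'an}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962), 283--286.

\bibitem{Pot} A. Potechin, \emph{Sum of squares lower bounds from symmetry and a good story}, ITCS 2019; arXiv:1711.11469.

\bibitem{RSST} A. Raymond, J. Saunderson, M. Singh and R. R. Thomas, \emph{Symmetric sums of squares over $k$-subset hypercubes}, Math. Program. 167 (2018), 315--354.

\bibitem{RST} A. Raymond, M. Singh and R. R. Thomas, \emph{Symmetry in Tur\'an sums of squares polynomials from flag algebras}, Algebr. Comb. 1 (2018), 249--274; arXiv:1507.03059.

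\bibitem{Raz} A. A. Razborov, \emph{Flag algebras}, J. Symbolic Logic 72 (2007), 1239--1282.

\bibitem{RS} N. Robertson and P. D. Seymour, \emph{Graph minors. XIII. The disjoint paths problem}, J. Combin. Theory Ser. B 63 (1995), 65--110.

\bibitem{Sag} B. E. Sagan, \emph{The Symmetric Group}, 2nd ed., Springer, 2001.

\bibitem{ST} P. D. Seymour and R. Thomas, \emph{Graph searching and a min-max theorem for tree-width}, J. Combin. Theory Ser. B 58 (1993), 22--33.

\end{thebibliography}

\end{document}
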